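# The realization problem for abelian and exact model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker constructed a triangle functor $D(\mathcal A)\to \mathrm{Ho}(\mathcal M)$ extending $\mathcal A\to\mathrm{Ho}(\mathcal M)$ when $\mathcal M$ is a hereditary, cofibrantly generated abelian model structure on a Grothendieck category $\mathcal A$. We remove all three hypotheses and determine exactly when such a functor exists. For an arbitrary Hovey triple on an arbitrary abelian category, it exists if and only if $\mathrm{Ho}(\mathcal M)$ has countable products and countable coproducts. In that case there is a unique such functor satisfying a continuity condition, and it exhibits $\mathrm{Ho}(\mathcal M)$ as a Verdier quotient of the unbounded derived category. These results also hold for exact categories with kernels and cokernels.

## 1. Introduction

A *Hovey triple* $\mathcal M=(\mathcal C,\mathcal W,\mathcal F)$ on an exact category $\mathcal E$ consists of three classes of objects such that:

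- $\mathcal W$ is closed under summands and has the two-out-of-three property for conflations;
- $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal W\cap\mathcal F)$ are complete cotorsion pairs.

On abelian categories, and more generally on weakly idempotent complete exact categories, Hovey triples correspond to abelian, respectively exact, model structures [H, G11]. Write $\gamma:\mathcal E\to\mathrm{Ho}(\mathcal M)$ for the localization functor and $D(\mathcal E)$ for the unbounded derived category.

A **realization** of $\mathcal M$ is a triangle functor $R:D(\mathcal E)\to\mathrm{Ho}(\mathcal M)$ whose restriction to $\mathcal E$ is isomorphic to $\gamma$. Becker's Realization Problem [B18] asks whether one exists.

### Previous results

For Gorenstein rings, a realization comes from Krause's stabilization functor [Kr]. The most general existence theorem I know is Becker's [B18]. It assumes that $\mathcal E$ is a Grothendieck category and that $\mathcal M$ is hereditary and cofibrantly generated. Becker obtains a left and a right realization as the stabilization functors of a recollement. He shows that they agree on objects up to isomorphism, and leaves open whether they are naturally isomorphic.

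Gillespie [G20] develops the associated resolutions without the Grothendieck and cofibrant generation hypotheses. He keeps heredity, and makes the comparison with Becker's model structures only when these exist. Nontrivial non-hereditary Hovey triples have recently been constructed by Gillespie [G26] and by C. Zhang and P. Zhang [ZZ]. For hearts of t-structures, unbounded realization functors were constructed by Virili [V].

### New results

For objects $A_0,A_1,\dots$ of $\mathcal E$, the sums $\bigoplus_n A_n[n]$ and $\bigoplus_n A_n[-n]$ are complexes with zero differential. They exist whether or not $\mathcal E$ has infinite sums. Call a realization $R$ **continuous** if, for every such sequence, the projections and the inclusions respectively exhibit

$$R\Big(\bigoplus_{n\ge0}A_n[n]\Big)=\prod_{n\ge0}R(A_n[n]),\qquad R\Big(\bigoplus_{n\ge0}A_n[-n]\Big)=\coprod_{n\ge0}R(A_n[-n]).$$

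**Theorem A.** *Let $\mathcal E$ be an abelian category, or more generally an exact category in which every morphism has a kernel and a cokernel. For any Hovey triple $\mathcal M$ on $\mathcal E$, the following are equivalent.*

1. *$\mathcal M$ has a realization.*
2. *$\mathrm{Ho}(\mathcal M)$ has countable products and countable coproducts.*
3. *$\mathcal M$ has a realization $R$ that is a Verdier localization, that is, one inducing an equivalence $D(\mathcal E)/\ker R\simeq\mathrm{Ho}(\mathcal M)$.*
4. *There is a recollement $\mathrm{Ho}(\mathcal M)\xrightarrow{I}\mathsf T\xrightarrow{q}D(\mathcal E)$ whose stabilization functor $I_\rho q_\lambda$ is a realization. Here $\lambda$ and $\rho$ denote left and right adjoints.*

*If these conditions hold, then $\mathcal M$ has a continuous realization $T$, unique up to natural isomorphism. It has the properties in (3) and (4).*

**Corollary B.** *Let $\mathcal E$ and $\mathcal M$ be as in Theorem A.*

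1. *If $\mathcal E$ has countable products and coproducts, not necessarily exact, then the conditions of Theorem A hold. In particular they hold for every abelian model structure on a bicomplete abelian category.*
2. *If $\mathcal E$ is linear over a field, its Hom spaces have at most countable dimension, and $\mathrm{Ho}(\mathcal M)\neq0$, then $\mathcal M$ has no realization.*

Part (1) is Becker's existence theorem with heredity, cofibrant generation and the Grothendieck condition removed. It applies, for example, to the non-hereditary model structures of [G26, §4]. The method also gives more information in Becker's own setting.

**Theorem C.** *Let $\mathcal M$ be a hereditary, cofibrantly generated abelian model structure on a Grothendieck category.*

1. *Becker's left and right realizations are naturally isomorphic, and they are Verdier localizations.*
2. *They are isomorphic to $T$ if countable products are exact and $\mathcal W$ is closed under countable products and coproducts.*
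3. *In general they are not isomorphic to $T$.*

The proof of Theorem A does not use model structures on complexes. In particular, I do not claim that the recollement in (4) lifts to a butterfly of model structures as in [B18].

Section 2 treats bounded complexes. Sections 3 and 4 prove that (2) is necessary and sufficient. Sections 5 and 6 prove uniqueness and the localization property. Section 7 proves Theorem C.

### Conventions and standard facts

Throughout, $\mathcal E$ and $\mathcal M$ are as in Theorem A, so $\mathcal E$ is idempotent complete. We work in a universe in which $\mathcal E$ is small. The hypotheses and the notion of a continuous realization are self-dual.

Put $\omega=\mathcal C\cap\mathcal W\cap\mathcal F$ and $\mathrm{Ho}=\mathrm{Ho}(\mathcal M)$. We use the following facts, neither of which requires heredity.

**(H1)** [G11, §§3–4] The category $\mathrm{Ho}$ is the localization of $\mathcal E$ at the inflations with cokernel in $\mathcal W$ and the deflations with kernel in $\mathcal W$. Its zero objects are the objects of $\mathcal W$. Every object is isomorphic in $\mathrm{Ho}$ to one of $\mathcal C\cap\mathcal F$. For $C\in\mathcal C$ and $F\in\mathcal F$, the group $\mathrm{Ho}(C,F)$ is $\mathcal E(C,F)$ modulo the maps factoring through $\omega$.

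**(H2)** [NP, §6, Theorem 6.20] The category $\mathrm{Ho}$ is triangulated. Each conflation $A\to B\to C$ has a connecting morphism $C\to\Sigma A$, natural in the conflation. The distinguished triangles are those isomorphic to the resulting triangles.

For derived categories of exact categories, see [Bü, §10] and [K96, §§11–12]. We write $K=K(\mathcal E)$ and $D=D(\mathcal E)$, and regard $D^b,D^-,D^+$ as full subcategories of $D$.

Complexes are cohomologically graded, and $\sigma_{\le i},\sigma_{\ge i}$ are the brutal truncations. Put $Q^iX=\operatorname{coker}d^{i-1}$ and

$$\tau_{\le i}X=(\cdots\to X^{i-1}\to\ker d^i\to0),\qquad \tau_{\ge i}X=(0\to Q^iX\to X^{i+1}\to\cdots).$$

These are operations on complexes. We do not assume that they preserve quasi-isomorphisms.

If $Y'\to Y$ is a quasi-isomorphism and $Y$ is bounded above, then $Y'$ is acyclic in high degrees. So $\tau_{\le n}Y'\to Y'$ is a quasi-isomorphism for $n\gg0$. Hence, for every complex $X$,

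$$\operatorname{Hom}_D(Y,X)=\operatorname*{colim}_{Y'\to Y}\operatorname{Hom}_K(Y',X),\tag{1.1}$$

where the colimit is over quasi-isomorphisms with $Y'$ bounded above.

Finally, we use an observation of Rickard [R].

**Lemma 1.1.** *A full triangle functor $G$ that kills no nonzero object is faithful.*

*Proof.* Such a functor reflects isomorphisms. Let $X\xrightarrow{f}Y\xrightarrow{g}Z\to X[1]$ be a triangle with $Gf=0$. Then $Gg$ has a retraction, which is of the form $Gr$. So $rg$ is invertible, and $gf=0$ gives $f=0$. ∎

## 2. Bounded complexes

Let $\mathcal N\subset D^b$ be the thick subcategory generated by $\mathcal W$, and put

$$\mathsf H=D^b/\mathcal N .$$

A *$\mathcal W$-resolution* is a quasi-isomorphism $\varepsilon:P\to Y$ with $P$ a bounded above complex of objects of $\mathcal W$. We record three properties.

**(R1)** Every object of $\mathcal E$ receives a deflation from an object of $\mathcal W$. By the usual construction with iterated pullbacks (see [K90, §4.1]), a complex in degrees $\le k$ therefore has a $\mathcal W$-resolution in degrees $\le k$. By (1.1), finitely many morphisms of $D$ with the same bounded above source can be represented by chain maps on a single $\mathcal W$-resolution.

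**(R2)** Let $P\to Y$ be a $\mathcal W$-resolution of a bounded complex that vanishes in degrees $<a$, and let $i\le a$. Acyclicity of the cone shows that $Q^{i-1}P\to P^i\to Q^iP$ is a conflation and that $P\to\tau_{\ge i}P$ is a quasi-isomorphism.

**(R3)** In the situation of (R2), the chain map $P\to Q^iP[-i]$ defines a morphism $Y\to Q^iP[-i]$ of $D^b$. It is invertible in $\mathsf H$, because $\sigma_{\ge i+1}P\in\mathcal N$. Dually, for $n\gg0$ there is a morphism $Z[-n]\to Y$ of $D^b$, with $Z\in\mathcal E$, that is invertible in $\mathsf H$.

The next proposition adapts the theorem of Keller–Vossieck [KV] and Rickard [R] to Hovey triples. Step 1 is an instance of the universal property of $\mathrm{Ho}$ treated in [G25].

**Proposition 2.1.** *The functor $\mathcal E\to D^b$ induces a triangle equivalence $E:\mathrm{Ho}\to\mathsf H$.*

*Proof.* The functor $E$ exists by (H1).

*Step 1: $E$ is a triangle functor.* Write $\partial$ and $\partial'$ for the connecting morphisms of a conflation in $\mathrm{Ho}$ and in $\mathsf H$. For a conflation $A\to W\to A'$ with $W\in\mathcal W$, both are invertible. Put $\theta_A=\partial'\circ E(\partial)^{-1}:E\Sigma A\to A[1]$.

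Let $f:A\to A_1$ be a morphism of $\mathcal E$, and let $A\to W$ and $A_1\to W_1$ be inflations into objects of $\mathcal W$. The conflation beginning with $A\to W\oplus W_1$ maps to the two given conflations, over $1_A$ and $f$ respectively. So $\theta$ is natural and independent of choices.

For any conflation $A\to B\to C$, an inflation $B\to W$ gives a map to a conflation $A\to W\to A'$ that is the identity on $A$. Thus $\partial'=\theta_AE(\partial)$ for all conflations. By (H2), $(E,\theta)$ is a triangle functor.

*Step 2: $E$ kills no nonzero object.* Consider the bounded above complexes $P$ over $\mathcal W$ that are acyclic in sufficiently low degrees. Call such a complex *trivial* if $Q^iP\in\mathcal W$ for $i\ll0$.

Let $P\to P'$ be a chain map between complexes of this kind, with cone $C$. Apply the snake lemma in a Gabriel–Quillen embedding of $\mathcal E$ [Bü, Appendix A]. It shows that $C$ is acyclic in low degrees and that there are conflations

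$$Q^iP'\to Q^iC\to Q^{i+1}P\qquad(i\ll0).$$

So if two of $P,P',C$ are trivial, the third is too. An acyclic bounded above complex over $\mathcal W$ is trivial, by descending induction. Hence triviality is invariant under quasi-isomorphisms and, by (R1), under isomorphisms in $D$.

It follows that the objects of $D^b$ with a trivial $\mathcal W$-resolution form a triangulated subcategory. It is closed under summands because $\mathcal W$ is. It contains $\mathcal W$, and therefore $\mathcal N$.

Now let $A\in\mathcal E\cap\mathcal N$, and choose a $\mathcal W$-resolution $P$ of $A$ in degrees $\le0$. It is trivial. Ascending induction along the conflations of (R2) gives $A=Q^0P\in\mathcal W$.

*Step 3: $E$ is full.* Let $A,B\in\mathcal E$. A morphism $A\to B$ in $\mathsf H$ has the form $gs^{-1}$, where $s:Y\to A$ and $g:Y\to B$ are in $D^b$ and $s$ is invertible in $\mathsf H$. By (R3) we may assume $Y=Z[-n]$ with $n\ge0$.

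Represent $s$ and $g$ by chain maps on a $\mathcal W$-resolution $P$ of $Y$. Since $A$ and $B$ sit in degree $0$, these factor through maps $s_0:Q^0P\to A$ and $g_0:Q^0P\to B$. By (R3), the morphism $Y\to Q^0P$ is invertible in $\mathsf H$. Hence $E(s_0)$ is invertible, and by Step 2 so is $s_0$ in $\mathrm{Ho}$. Then $gs^{-1}=E(g_0s_0^{-1})$.

Finally, $E$ is faithful by Lemma 1.1 and essentially surjective by (R3). ∎

Any realization $R$ kills $\mathcal N$. It therefore induces a triangle functor $R^b:\mathsf H\to\mathrm{Ho}$ with $R^bE\cong\mathrm{id}$. Consequently

$$R^b\cong E^{-1}\ \text{ is an equivalence.}\tag{2.1}$$

## 3. A realization forces countable products and coproducts

**Proposition 3.1.** *If $\mathcal M$ has a realization $R$, then $\mathrm{Ho}$ has countable products and countable coproducts.*

*Proof.* By duality it suffices to treat products. We identify $R|_{\mathcal E}$ with $\gamma$.

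*Step 1: functorial resolutions.* For each $A\in\mathcal E$, put $\Omega^0A=A$ and choose conflations

$$\Omega^{n+1}A\to P_A^{-n}\to\Omega^nA,\qquad P_A^{-n}\in\mathcal C\cap\mathcal W,\quad\Omega^{n+1}A\in\mathcal F.$$

They give a $\mathcal W$-resolution $\varepsilon_A:P_A\to A$. For $W\in\omega$ we take $P_W=W$.

Since $\operatorname{Ext}^1(\mathcal C\cap\mathcal W,\mathcal F)=0$, the augmented resolution stays exact under $\mathcal E(W,-)$ for $W\in\mathcal C\cap\mathcal W$. By the classical comparison argument [G20, §3], each $u:A\to B$ lifts to a chain map $P_u:P_A\to P_B$, uniquely up to homotopy. So $A\mapsto P_A$ is an additive functor $\mathcal E\to K$, and $\varepsilon$ is natural.

*Step 2: a countable product of representable functors on $\mathrm{Ho}$ is a retract of a representable functor.* Let $F_1,F_2,\dots\in\mathcal C\cap\mathcal F$, and put

$$X=\bigoplus_{n\ge1}\Omega^nF_n[n].$$

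This complex is the product of its summands in $K$. Let $\pi_n:P_{F_n}\to\Omega^nF_n[n]$ be the canonical chain map. By (R3), $R\pi_n$ is invertible. Define

$$p_n=R(\varepsilon_{F_n})\,R(\pi_n)^{-1}R(\mathrm{pr}_n):RX\to F_n .$$

Let $M\in\mathcal C\cap\mathcal F$, and let $u=(u_n:M\to F_n)_n$ be a family of morphisms of $\mathcal E$. Let $\tilde u:P_M\to X$ be the morphism of $K$ with components $\pi_nP_{u_n}$. It is additive in $u$.

If $u_n$ factors through $W\in\omega$, then $\pi_nP_{u_n}$ factors through a chain map $W\to\Omega^nF_n[n]$. This map is zero because $n\ge1$. By (H1), we obtain a well-defined map

$$s_M:\prod_{n\geq 1}\mathrm{Ho}(M,F_n)\to\mathrm{Ho}(M,RX),\qquad u\mapsto R(\tilde u\,\varepsilon_M^{-1}).$$

It is natural for morphisms of $\mathcal E$ between objects of $\mathcal C\cap\mathcal F$. By (H1), it therefore defines a natural transformation of functors on $\mathrm{Ho}$. Moreover

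$$p_n\,s_M(u)=R(\varepsilon_{F_n}P_{u_n}\varepsilon_M^{-1})=u_n.$$

So $\prod_n\mathrm{Ho}(-,F_n)$ is a retract of $\mathrm{Ho}(-,RX)$.

*Step 3: idempotents split.* Let $\widehat{\mathrm{Ho}}$ be the idempotent completion. It is triangulated, and the inclusion of $\mathrm{Ho}$ is a fully faithful triangle functor [BS]. By Step 2, every sequence of objects of $\mathrm{Ho}$ has a product in $\widehat{\mathrm{Ho}}$. Passing to retracts, $\widehat{\mathrm{Ho}}$ has all countable products.

For any $U\in\widehat{\mathrm{Ho}}$, the object $U\oplus\Sigma U$ lies in $\mathrm{Ho}$ up to isomorphism. Indeed, if $U\oplus U'\in\mathrm{Ho}$, it is the cone of $0_U\oplus1_{U'}$.

Given $A\in\widehat{\mathrm{Ho}}$, take $U=\prod_{\mathbb N}A$ and $V=U\oplus\Sigma U$. Then $V\cong A\oplus V$. So $A$ is the cone of a split monomorphism $V\to V$, and hence lies in $\mathrm{Ho}$ up to isomorphism. Thus $\mathrm{Ho}\simeq\widehat{\mathrm{Ho}}$ has countable products. ∎

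## 4. Construction of the continuous realization

This section uses stable ∞-categories [HTT, HA]. Their Verdier quotients exist and induce the usual Verdier quotients of homotopy categories [NS, Theorem I.3.3]. Let $\mathscr D$ be the quotient of the dg nerve of the category of complexes over $\mathcal E$ by the acyclic complexes. Its homotopy category is $D$. Let $\mathscr D^b\subset\mathscr D^-\subset\mathscr D$ be the full subcategories corresponding to $D^b$ and $D^-$.

Extending a functor along truncations is a familiar device when the target has a t-structure (see for example [V, LY]). Here the target has no t-structure, so we need the following form of the argument.

Let $\mathscr A\subset\mathscr B$ be a full stable subcategory of a small stable ∞-category. An *approximation* of $X\in\mathscr B$ is a diagram $X_0\to X_1\to\cdots$ in $\mathscr A$, with a cocone to $X$, such that

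$$\operatorname{colim}_n\operatorname{Hom}(Y,X_n)\to\operatorname{Hom}(Y,X)$$

is bijective for all $Y\in\mathscr A$. Here Hom is taken in the homotopy category.

**Lemma 4.1.** *Suppose that every object of $\mathscr B$ has an approximation. Let $\mathscr S$ be a small stable ∞-category with sequential colimits. Then every exact functor $F:\mathscr A\to\mathscr S$ has an exact extension $\tilde F:\mathscr B\to\mathscr S$ such that $\tilde FX=\operatorname{colim}_nFX_n$ for every approximation of $X$.*

*Proof.* We use the following standard facts [HTT, §5.3.5; HA, §§1.1.3–1.1.4]. The ∞-category $\operatorname{Ind}(\mathscr A)$ consists of the left exact presheaves on $\mathscr A$, and it is stable. The functor $\operatorname{Ind}(F):\operatorname{Ind}(\mathscr A)\to\operatorname{Ind}(\mathscr S)$ preserves colimits. A functor between stable ∞-categories that preserves finite limits is exact.

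The restricted Yoneda functor $y:\mathscr B\to\operatorname{Ind}(\mathscr A)$ preserves finite limits, so it is exact. For an approximation of $X$, the map $\operatorname{colim}_nyX_n\to yX$ is an equivalence. Indeed, the defining condition, applied to the shifts of $Y$, says that its value at $Y$ is an isomorphism on homotopy groups.

Define a space-valued functor on $\mathscr S$ by

$$h_X=\operatorname{Map}_{\operatorname{Ind}(\mathscr S)}\big(\operatorname{Ind}(F)(yX),-\big)\big|_{\mathscr S}.$$

The functor $X\mapsto h_X$ takes finite colimits to limits. Furthermore $h_X\simeq\lim_n\operatorname{Map}(FX_n,-)$, which is corepresented by $\operatorname{colim}_nFX_n$. By the Yoneda lemma, $h_X\simeq\operatorname{Map}(\tilde FX,-)$ for a functor $\tilde F:\mathscr B\to\mathscr S$ that preserves finite colimits. For $X\in\mathscr A$ we have $h_X\simeq\operatorname{Map}(FX,-)$ naturally in $X$, so $\tilde F$ extends $F$. ∎

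**Lemma 4.2.** *For every complex $X$, the sequence $(\tau_{\le n}X)_{n\ge0}$ is an approximation of $X$ relative to $\mathscr D^-\subset\mathscr D$. Dually, if $X$ is bounded above, the tower $(\tau_{\ge-m}X)_{m\ge0}$ is an approximation relative to $(\mathscr D^b)^{\mathrm{op}}\subset(\mathscr D^-)^{\mathrm{op}}$.*

*Proof.* If $Y'$ vanishes in degrees $>n$, then chain maps $Y'\to X$ and homotopies between them factor uniquely through $\tau_{\le n}X$. So

$$\operatorname{colim}_n\operatorname{Hom}_K(Y',\tau_{\le n}X)=\operatorname{Hom}_K(Y',X)$$

for every bounded above $Y'$. Substitute this in (1.1) and interchange the two colimits. This proves the first assertion. The second is a special case of its dual. ∎

**Proposition 4.3.** *If $\mathrm{Ho}$ has countable products and coproducts, then $\mathcal M$ has a continuous realization $T$, and $T$ is the stabilization functor of a recollement.*

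*Proof.* Let $F:\mathscr D^b\to\mathscr S=\mathscr D^b/\mathcal N$ be the quotient functor. By Proposition 2.1, the homotopy category of $\mathscr S$ is $\mathsf H\simeq\mathrm{Ho}$.

Homotopy groups of mapping spaces in $\mathscr S$ are Hom groups between shifts. So products and coproducts in $\mathsf H$ are products and coproducts in $\mathscr S$. By the telescope construction and its dual, $\mathscr S$ has sequential colimits and limits.

Using Lemma 4.2, first extend $F$ to $\mathscr D^-$ by the dual of Lemma 4.1, and then to $\mathscr D$ by Lemma 4.1. We obtain an exact functor $T:\mathscr D\to\mathscr S$ extending $F$, with

$$TX=\operatorname*{colim}_{n}\ \lim_m\ F(\tau_{\ge-m}\tau_{\le n}X).$$

On homotopy categories, and after composing with $E^{-1}$, it is a realization.

For $X=\bigoplus_{n\geq0} A_n[n]$, the first extension gives $TX=\lim_m\bigoplus_{n\le m}F(A_n[n])$ along the projections. This is the product. For $X=\bigoplus_{n\geq0} A_n[-n]$, the second extension gives $TX=\operatorname{colim}_m\bigoplus_{n\le m}F(A_n[-n])$ along the inclusions. This is the coproduct. So $T$ is continuous.

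For the recollement we use the standard gluing construction. Let $\mathscr T$ be the stable ∞-category of triples $(X,U,\alpha)$ with $X\in\mathscr D$, $U\in\mathscr S$ and $\alpha:TX\to U$. Put $q(X,U,\alpha)=X$ and $IU=(0,U,0)$. Then $I$ identifies $\mathscr S$ with the kernel of $q$. The adjoints are

$$q_\lambda X=(X,TX,\mathrm{id}),\quad q_\rho X=(X,0,0),\quad I_\lambda(X,U,\alpha)=\operatorname{cofib}\alpha,\quad I_\rho(X,U,\alpha)=U.$$

The functors $q_\lambda$ and $q_\rho$ are fully faithful. So the homotopy categories form a recollement, and $I_\rho q_\lambda=T$. ∎

## 5. A criterion for localization and uniqueness

**Lemma 5.1.** *Let $\mathcal K^-\subset D^-$ and $\mathcal K^+\subset D^+$ be thick subcategories containing $\mathcal W$. Suppose that every object of $D^-/\mathcal K^-$ and of $D^+/\mathcal K^+$ is isomorphic to a bounded complex. Then every realization that kills $\mathcal K^-$ and $\mathcal K^+$ is a Verdier localization. Any two such realizations are naturally isomorphic.*

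*Proof.* Let $R$ be such a realization. Let $\mathcal K\subset D$ be the thick subcategory generated by $\mathcal K^-$ and $\mathcal K^+$. If $\mathsf Q$ is any of $D^-/\mathcal K^-$, $D^+/\mathcal K^+$ or $D/\mathcal K$, there are induced triangle functors

$$\mathsf H\xrightarrow{\ J\ }\mathsf Q\xrightarrow{\ \bar R\ }\mathrm{Ho}.$$

Their composite is the equivalence $R^b$ of (2.1).

Suppose that $J$ is essentially surjective. Then $\bar R$ is full and essentially surjective, and it kills no nonzero object. By Lemma 1.1, $\bar R$ is an equivalence, and hence so is $J$. By hypothesis this applies to the first two choices of $\mathsf Q$, so

$$\mathsf H\simeq D^-/\mathcal K^-\qquad\text{and}\qquad\mathsf H\simeq D^+/\mathcal K^+ .\tag{5.1}$$

An arbitrary complex $X$ is the cone of the composite

$$(\sigma_{\le0}X)[-1]\xrightarrow{\ u\ }(Q^0X)[-1]\xrightarrow{\ v\ }\sigma_{\ge1}X,$$

where $u$ is the projection and $v$ is induced by $d^0$. Write $M$ for the bounded middle term.

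By (5.1), after an isomorphism of its source in $D^-/\mathcal K^-$, the map $u$ comes from a morphism $M^-\to M$ of $\mathsf H$. Likewise, after an isomorphism of its target in $D^+/\mathcal K^+$, the map $v$ comes from a morphism $M\to M^+$ of $\mathsf H$. Therefore $X$ is isomorphic in $D/\mathcal K$ to the image of the cone of $M^-\to M^+$.

So $J:\mathsf H\to D/\mathcal K$ is essentially surjective, and both $J$ and $\bar R$ are equivalences. By (2.1), $R$ is isomorphic to the composite

$$D\to D/\mathcal K\xrightarrow{J^{-1}}\mathsf H\xrightarrow{E^{-1}}\mathrm{Ho},$$

which does not depend on $R$. ∎

## 6. Continuous realizations are Verdier localizations

We now construct subcategories $\mathcal K^\pm$ that satisfy the hypothesis of Lemma 5.1 and are killed by every continuous realization. By duality it suffices to construct $\mathcal K^-$.

### Strings

A *string* is a sequence $Y=(Y_n)_{n\ge0}$ of complexes for which there is a constant $c$ such that each $Y_n$ is concentrated in degrees $[-n-c,-n+c]$. Strings form a full triangulated subcategory $\mathsf{Str}$ of $K^b(\mathcal E)^{\mathbb N}$.

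The sum $|Y|=\bigoplus_nY_n$ is finite in each degree. It defines a triangle functor $\mathsf{Str}\to K^-(\mathcal E)$. For a morphism $g:M\to|Y|$ in $D$, we write $g_n:M\to Y_n$ for its components.

Call a morphism of strings an *equivalence* if all its components are invertible in $\mathsf H$.

**Lemma 6.1.** *The equivalences in $\mathsf{Str}$ admit a calculus of fractions, and the componentwise functor $\mathsf{Str}\to\mathsf H^{\mathbb N}$ is the localization at them.*

*Proof.* The triple $\mathcal M^{\mathbb N}$ is a Hovey triple on the exact category $\mathcal E^{\mathbb N}$. By (H1), its homotopy category is $\mathrm{Ho}^{\mathbb N}$. Applying Proposition 2.1 to $\mathcal M^{\mathbb N}$ and to $\mathcal M$ shows that the componentwise functor

$$D^b(\mathcal E^{\mathbb N})/\operatorname{thick}(\mathcal W^{\mathbb N})\to\mathsf H^{\mathbb N}$$

is an equivalence. Thus $K^b(\mathcal E^{\mathbb N})\to\mathsf H^{\mathbb N}$ is a Verdier localization.

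Objects of $K^b(\mathcal E^{\mathbb N})$ are uniformly bounded sequences of complexes. Shifting the $n$-th component by $[n]$ identifies this category with $\mathsf{Str}$, compatibly with the corresponding autoequivalence of $\mathsf H^{\mathbb N}$. ∎

**Lemma 6.2.** *Let $M$ be a bounded complex and $Y$ a string.*

1. *Given morphisms $u_n:M\to Y_n$ in $\mathsf H$, there are an equivalence $s:Y\to Y'$ and a morphism $a:M\to|Y'|$ in $D$ such that $a_n=s_nu_n$ in $\mathsf H$ for all $n$.*
2. *Let $g:M\to|Y|$ be a morphism of $D$ whose components all vanish in $\mathsf H$. Then $|s|\,g=0$ in $D$ for some equivalence $s:Y\to Y'$.*

*Proof.* Choose a $\mathcal W$-resolution $\varepsilon:P\to M$. In case (2), choose it so that $g\varepsilon$ is represented by a chain map. Take $c\ge1$ such that each $Y_n$ lies in degrees $[-n-c,-n+c]$ and $M$ vanishes in degrees $<-c$. Define a string $V$ by

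$$V_n=\sigma_{\le-n+c}\,\tau_{\ge-n-c}P.$$

The projections $P\to V_n$ assemble to a chain map $P\to|V|$, and so give a morphism $v:M\to|V|$ of $D$. Each $v_n$ is invertible in $\mathsf H$. Indeed, $P\to\tau_{\ge-n-c}P$ is a quasi-isomorphism by (R2), and the further projection to $V_n$ is degreewise split with kernel $\sigma_{\ge-n+c+1}P\in\mathcal N$.

(1) By Lemma 6.1, the family $(u_nv_n^{-1})_n$ is a fraction $s^{-1}\psi$, where $\psi:V\to Y'$ is a morphism of strings and $s:Y\to Y'$ is an equivalence. Put $a=|\psi|\,v$.

(2) For degree reasons, every chain map $P\to Y_n$ factors through $V_n$. Hence $g=|\psi|\,v$ for a morphism of strings $\psi:V\to Y$. Since the $v_n$ are invertible in $\mathsf H$, the morphism $\psi$ vanishes in $\mathsf H^{\mathbb N}$. By Lemma 6.1, $s\psi=0$ for some equivalence $s$. ∎

### The subcategory $\mathcal K^-$

Call a morphism $a:M\to|Y|$ of $D$ a *product morphism* if $M$ is bounded, $Y$ is a string, and the components $a_n$ exhibit $M$ as the product of the $Y_n$ in $\mathsf H$.

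Let $\mathcal K^-\subset D^-$ be the thick subcategory generated by:

- the objects of $\mathcal W$;
- the cones of the maps $|s|$, for all equivalences $s$;
- the cones of all product morphisms.

**Lemma 6.3.** *Every continuous realization $R$ kills $\mathcal K^-$.*

*Proof.* Consider the strings $Y$ for which

$$\mathrm{Ho}(U,R|Y|)\to\prod_n\mathrm{Ho}(U,RY_n)$$

is bijective for all $U$. By the five lemma, they form a triangulated subcategory of $\mathsf{Str}$. By continuity, it contains the strings $(A_n[n])_n$. By brutal truncation, every string is a finite iterated extension of shifts of such strings. Hence $R|Y|=\prod_nRY_n$ for every string $Y$.

Since $R^b$ is an equivalence by (2.1), it follows that $R$ inverts $|s|$ for every equivalence $s$, and inverts every product morphism. It also kills $\mathcal W$. ∎

**Proposition 6.4.** *If $\mathrm{Ho}$ has countable products, then every object of $D^-/\mathcal K^-$ is isomorphic to a bounded complex.*

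*Proof.* After a shift, it suffices to consider a complex $X$ in degrees $\le0$.

*Step 1: write $X$ as the cone of a map between sums of strings.* Put $L^i=\ker d^i$, with inclusion $j:L^i\to X^i$. Factor $d^i=je$ with $e:X^i\to L^{i+1}$. Then $ej=0$. Define strings $Z$ and $Y$ by

$$Z_n=L^{-n}[n],\qquad Y_n=\big(L^{-n}\xrightarrow{\,j\,}X^{-n}\big)\ \text{ in degrees }-n,\,-n+1.$$

Thus $|Y|^i=L^i\oplus X^{i-1}$ and $|Z|^i=L^i$. The maps

$$f^i=(1,-e):L^i\oplus X^{i-1}\to L^i$$

form a chain map $f:|Y|\to|Z|$, because $ej=0$.

The map $f$ is degreewise a split epimorphism. Its kernel in degree $i$ is the graph of $e$, which is isomorphic to $X^{i-1}$. The induced differential on the kernel is $je=d$. So $\ker f\cong X[-1]$, and $X\cong\operatorname{Cone}(f)$ in $K$.

For any string $Y$, put $\tilde Y_n=Y_n\oplus Y_{n+1}$. Let $\Delta_Y:|Y|\to|\tilde Y|$ be the chain map whose $n$-th component is the projection. It is natural in $Y$. The component of $f$ with target $Z_n$ involves only $Y_n$ and $Y_{n+1}$. Therefore

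$$f=|\varphi|\,\Delta_Y\quad\text{for a morphism of strings }\varphi:\tilde Y\to Z.$$

*Step 2: modify the strings.* The following two operations on $(Y,Z,\varphi)$ do not change the isomorphism class of the arrow $f$ in $D^-/\mathcal K^-$.

(i) Let $s:Y\to Y'$ be an equivalence. Then $\tilde s:\tilde Y\to\tilde Y'$ is also an equivalence. By the Ore condition of Lemma 6.1, there are an equivalence $t:Z\to Z'$ and a morphism $\varphi':\tilde Y'\to Z'$ with $\varphi'\tilde s=t\varphi$. Then $|\varphi'|\,\Delta_{Y'}|s|=|t|\,f$. Replace $(Y,Z,\varphi)$ by $(Y',Z',\varphi')$.

(ii) Let $t:Z\to Z'$ be an equivalence. Replace $(Y,Z,\varphi)$ by $(Y,Z',t\varphi)$.

By Proposition 2.1, $\mathsf H$ has countable products. Let $M$ be a product of the $Y_n$ in $\mathsf H$. Apply Lemma 6.2(1) to its projections, and then apply (i). We may thus assume that there is a product morphism $a:M\to|Y|$. Next do the same for the new $Z$, using (ii), which leaves $Y$ unchanged. We may then also assume that there is a product morphism $b:N\to|Z|$.

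*Step 3: compare with a bounded morphism.* Since $N$ is the product of the $Z_n$ in $\mathsf H$, there is a morphism $h:M\to N$ in $\mathsf H$ with $b_nh=(fa)_n$ for all $n$. Write $h=h'w^{-1}$, where $w:M'\to M$ and $h':M'\to N$ are in $D^b$ and $w$ has cone in $\mathcal N$.

All components of

$$faw-bh':M'\to|Z|$$

vanish in $\mathsf H$. By Lemma 6.2(2), $faw=bh'$ in $D^-/\mathcal K^-$. The morphisms $a$, $b$ and $w$ are invertible in that quotient. So the arrows $f$ and $h'$ are isomorphic there, and $X\cong\operatorname{Cone}(h')$, which is bounded. ∎

### Proof of Theorem A

Each of (3) and (4) implies (1), and (1) implies (2) by Proposition 3.1.

Assume (2). Proposition 4.3 gives a continuous realization $T$ satisfying (4). Let $\mathcal K^+\subset D^+$ be defined dually to $\mathcal K^-$. By Proposition 6.4 and its dual, $\mathcal K^\pm$ satisfy the hypothesis of Lemma 5.1. By Lemma 6.3 and its dual, every continuous realization kills them. So Lemma 5.1 shows that $T$ satisfies (3) and that every continuous realization is isomorphic to $T$. ∎

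### Proof of Corollary B

(1) The classes $\mathcal C$ and $\mathcal C\cap\mathcal W$ are characterized by left lifting properties, so they are closed under existing coproducts. Let $C_n\in\mathcal C$ and $F\in\mathcal F$. By (H1), the map

$$\mathrm{Ho}\Big(\coprod_nC_n,F\Big)\to\prod_n\mathrm{Ho}(C_n,F)$$

is surjective. If each component of a map $\coprod_nC_n\to F$ factors through some $W_n\in\omega$, then the map factors through $\coprod_nW_n\in\mathcal W$. So the displayed map is also injective. Hence $\mathrm{Ho}$ has countable coproducts. Dually, it has countable products.

(2) By (H1), the Hom spaces of $\mathrm{Ho}$ have at most countable dimension. If $A\ne0$ in $\mathrm{Ho}$ and $\prod_{\mathbb N}A$ existed, then $\mathrm{Ho}(A,\prod_{\mathbb N}A)=\mathrm{Ho}(A,A)^{\mathbb N}$ would have uncountable dimension. So condition (2) of Theorem A fails. ∎

**Example 6.5.** Neither half of condition (2) suffices on its own. Let $k$ be a field, and let $\mathcal E$ be the abelian category of $k[x]/(x^2)$-modules of at most countable dimension. It is a Frobenius category with exact countable coproducts, and $(\mathcal E,\{\text{free modules}\},\mathcal E)$ is a hereditary Hovey triple.

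Its homotopy category is the category of vector spaces of at most countable dimension. This has countable coproducts, but no product of countably many copies of $k$. So there is no realization. The opposite category gives the dual example.

## 7. Comparison with Becker's functors

Let $\mathcal M$ be hereditary and cofibrantly generated on a Grothendieck category. Let $B_\ell$ and $B_r$ be Becker's left and right realizations. In the notation of [B18], put

$$\mathcal P=\text{dg-}\widetilde{\mathcal C\cap\mathcal W},\qquad\mathcal I=\text{dg-}\widetilde{\mathcal W\cap\mathcal F}.$$

We need three facts from that paper.

**(B1)** [B18, Proposition 2.3, Corollary 2.5] The class $\mathcal I$ consists of the complexes over $\mathcal W\cap\mathcal F$ that are right orthogonal in $K$ to all acyclic complexes with cycles in $\mathcal C$. It contains every bounded below complex over $\mathcal W\cap\mathcal F$. Every complex is isomorphic in $D$ to one in $\mathcal I$. The dual statements hold for $\mathcal P$.

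It follows that $\mathcal I$ is closed under products and under $\sigma_{\le i}$, and that $\mathcal P$ is closed under coproducts and under $\sigma_{\ge i}$.

**(B2)** $B_\ell$ kills the bounded above complexes in $\mathcal I$, and $B_r$ kills the bounded below complexes in $\mathcal P$.

This is contained in Steps 1 and 2 of the proof in [B18, §4] and their duals. Indeed, by Step 1 there, the left adjoint out of $D$ is computed without replacement on a bounded above complex. The functor $B_\ell$ then applies the right derived identity functor to the model structure with cofibrant objects $\tilde{\mathcal C}\cap\mathrm{Ch}(\mathcal C\cap\mathcal W)$, followed by an equivalence. The complexes in $\mathcal I=\tilde{\mathcal C}^{\perp}$ are fibrant in the source of this identity functor and trivially fibrant in its target. The dual argument uses the other half of [B18, Fact 4.3].

**(B3)** [B18, end of §4] $B_\ell X\cong B_rX$ for each object $X$. In particular, the two functors have the same kernel.

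### Proof of Theorem C

(1) Let $\mathcal L^-\subset D^-$ be the thick subcategory generated by $\mathcal W$ and the bounded above complexes in $\mathcal I$. Let $\mathcal L^+\subset D^+$ be the thick subcategory generated by $\mathcal W$ and the bounded below complexes in $\mathcal P$. By (B2) and (B3), both functors kill both subcategories.

Let $X$ be a complex in degrees $\le0$, and choose $I\in\mathcal I$ isomorphic to it in $D$. In the triangle

$$\sigma_{\ge1}I\to I\to\sigma_{\le0}I\to(\sigma_{\ge1}I)[1],$$

the first term has cohomology only in degree $1$, and the third lies in $\mathcal L^-$. So every object of $D^-/\mathcal L^-$ is isomorphic to a bounded complex. The dual argument applies to $D^+/\mathcal L^+$. Lemma 5.1 now gives (1).

From now on, write $B$ for either functor.

(2) Assume that countable products are exact. Given objects $A_n$, choose exact sequences

$$0\to A_n\to I_n^{-n}\to\cdots\to I_n^{-1}\to S_n\to0,\qquad I_n^i\in\mathcal W\cap\mathcal F,$$

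with $S_0=A_0$. Let $X_n=(I_n^{-n}\to\cdots\to I_n^{-1}\to S_n)$, in degrees $[-n,0]$. Taking products of complexes gives chain maps

$$\bigoplus_nA_n[n]=\prod_nA_n[n]\longrightarrow\prod_nX_n\longleftarrow\prod_nS_n .$$

The first is a quasi-isomorphism. The second is a monomorphism with cokernel $\prod_n\sigma_{\le-1}X_n$, which is a bounded above complex in $\mathcal I$. Therefore

$$B\Big(\bigoplus_nA_n[n]\Big)\cong\gamma\Big(\prod_nS_n\Big),\tag{7.1}$$

compatibly with the projections to $B(A_n[n])\cong\gamma S_n$.

Suppose also that $\mathcal W$ is closed under countable products. Choose monomorphisms $S_n\to F_n$ with $F_n\in\mathcal F$ and cokernel in $\mathcal W$. Their product is again a monomorphism with cokernel in $\mathcal W$. By the proof of Corollary B(1), $\gamma(\prod_n S_n)\cong\gamma(\prod_n F_n)$ is the product of the $\gamma S_n$. With (7.1), this is the first continuity condition.

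Coproducts in a Grothendieck category are exact. So the dual argument, with $\mathcal P$ in place of $\mathcal I$, gives the second continuity condition when $\mathcal W$ is closed under countable coproducts. By the uniqueness in Theorem A, $B\cong T$.

(3) Let $\Lambda=k[x]/(x^2)$, and let $\mathcal A$ be the category of complexes of $\Lambda$-modules. It is a Grothendieck category with exact products, and its projective objects are injective.

Give $\mathcal A$ the coderived model structure, which is hereditary and cofibrantly generated [B14, §1.3]. Its class $\mathcal W$ consists of the complexes from which every chain map to a complex of injective modules is null-homotopic. This class contains the bounded acyclic complexes and is closed under coproducts.

Put

$$C=(\cdots\xrightarrow{x}\Lambda\xrightarrow{x}\Lambda\xrightarrow{x}\cdots),\qquad S_n=\tau_{\le n}\tau_{\ge-n}C.$$

Then each $S_n$ lies in $\mathcal W$, and so does $\coprod_nS_n$. In any fixed degree, $S_n$ agrees with $C$ for large $n$. Hence

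$$\prod_nS_n\Big/\coprod_nS_n\ \cong\ C\otimes_k\big(k^{\mathbb N}/k^{(\mathbb N)}\big).$$

This is a nonzero complex of injective modules whose differentials are multiplication by $x$. It is not contractible, so it does not lie in $\mathcal W$. Therefore $\prod_nS_n\notin\mathcal W$.

Let $A_n\in\mathcal A$ be an $n$-th syzygy of $S_n$ in a projective resolution. The projective objects of $\mathcal A$ are injective, so they lie in $\mathcal W\cap\mathcal F$. Thus $A_n\in\mathcal W$, and (7.1) applies to $X=\bigoplus_nA_n[n]\in D(\mathcal A)$. It gives $BX\cong\gamma(\prod_nS_n)\ne0$. On the other hand, continuity gives $TX=\prod_n\Sigma^n\gamma A_n=0$. ∎

The last example also shows that the uniqueness in Theorem A fails without the continuity condition, even among realizations that are Verdier localizations.

## References

- **[BS]** P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).
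- **[B14]** H. Becker, *Models for singularity categories*, Adv. Math. 254 (2014).
- **[B18]** H. Becker, *A realization functor for abelian model categories*, arXiv:1803.03311.
- **[Bü]** T. Bühler, *Exact categories*, Expo. Math. 28 (2010).
- **[G11]** J. Gillespie, *Model structures on exact categories*, J. Pure Appl. Algebra 215 (2011).
- **[G20]** J. Gillespie, *Canonical resolutions in hereditary abelian model categories*, arXiv:2002.04790.
- **[G25]** J. Gillespie, *Abelian Model Category Theory*, Cambridge University Press, 2025.
- **[G26]** J. Gillespie, *Acyclic complexes of FP-injective modules over Ding-Chen rings*, arXiv:2602.09371.
- **[H]** M. Hovey, *Cotorsion pairs, model category structures, and representation theory*, Math. Z. 241 (2002).
- **[K90]** B. Keller, *Chain complexes and stable categories*, Manuscripta Math. 67 (1990).
- **[K96]** B. Keller, *Derived categories and their uses*, Handbook of Algebra, Vol. 1, 1996.
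- **[KV]** B. Keller, D. Vossieck, *Sous les catégories dérivées*, C. R. Acad. Sci. Paris 305 (1987).
- **[Kr]** H. Krause, *The stable derived category of a noetherian scheme*, Compos. Math. 141 (2005).
- **[LY]** S. Li, Y. Yang, *On de Rham–Witt cohomology of classifying stacks*, arXiv:2604.03062.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[NP]** H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019).
- **[NS]** T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
- **[R]** J. Rickard, *Derived categories and stable equivalence*, J. Pure Appl. Algebra 61 (1989).
- **[V]** S. Virili, *Morita theory for stable derivators*, arXiv:1807.01505.
- **[ZZ]** C. Zhang, P. Zhang, *Exceptional model structures and the induced extriangulated categories*, arXiv:2609.03524.
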